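\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mc}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Er}{Er}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\title{Isometric rigidity of spaces of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isometries of the space of finitely presented $n$-parameter persistence modules of bounded support, endowed with the interleaving distance, and of its completion. Each of them is composed of a translation, a permutation of the parameters, possibly the duality, and an automorphism of the coefficient field. For $n=1$ this gives the isometry group of the bottleneck space of persistence diagrams. For $n\geq2$ it follows that the metric alone determines the coefficient field.
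\end{abstract}
\maketitle

\section{Introduction}

Persistence modules are the basic algebraic objects of topological data analysis, and the standard way to compare them is the \emph{interleaving distance}. It was introduced by Chazal et al.\ \cite{CCGGO} and developed for several parameters by Lesnick \cite{Lesnick}. An $n$-parameter persistence module is a diagram of vector spaces over a field $k$ indexed by $\R^n$; see Section 2 for the definitions. We study the metric space $\M_n(k)$ of finitely presented modules of bounded support, together with its completion $\Mc_n(k)$. For $n=1$ the first is the space of finite persistence diagrams without points at infinity, with the bottleneck distance \cite{Lesnick}, and the second is the usual complete space of diagrams \cite{BH}. For every $n$, the completion contains all q-tame modules of bounded support, up to distance zero.

Much is known about the topology and geometry of spaces of diagrams and modules \cite{BGS,BS,BH,BV,CGGM}. To our knowledge, however, their isometries have not been determined for any $n$, not even for $n=1$. (The \emph{isometry theorem} of persistence is a different statement: it identifies two distances.) The same question has been answered for several other spaces whose points are themselves structured objects. Lowther showed that the Gromov--Hausdorff space has no non-trivial isometry, and a complete proof was given by Ivanov and Tuzhilin \cite{IT}. For Wasserstein spaces, Kloeckner \cite{Kloeckner} and Geh\'er, Titkos and Virosztek \cite{GTV} found unexpected isometries over the line and the interval. Kiss and Titkos \cite{KT} proved rigidity over graphs, and recently Lenze \cite{Lenze} classified the isometries over geodesic spaces for exponents $p>1$.\\

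\textbf{Theorem \ref{t:main}} solves the problem for every $n$ and every field: all isometries come from translating $\R^n$, permuting its coordinates, dualizing, and applying a field automorphism. In \textbf{Corollary \ref{c:group}} we deduce that for $n\geq2$ the spaces over non-isomorphic fields are never isometric. For $n=1$, in contrast, the space does not depend on the field.\\

Let us indicate where the difficulty lies. For $n\geq2$ there is no complete discrete invariant such as the barcode \cite{CZ}, indecomposable modules are dense \cite{BS}, and computing the distance is NP-hard \cite{BBK}. So one cannot first identify simple building blocks and then pass to their direct sums. Instead, we recover the linear algebra from the metric in three stages.
\begin{itemize}
\item[(1)] The persistence landscapes of Bubenik \cite{Bubenik} and Vipond \cite{Vipond} turn out to be horofunctions, and the first landscapes are exactly the maximal horofunctions. This recovers the parameter space and the dimension function of a module.
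\item[(2)] The erosion of a module is the unique smallest element of a ball around it. This leads to a metric description of the subquotient relation, and shows that an isometry respects restriction to finite sets of parameters.
\item[(3)] For $n\geq2$ every configuration of subspaces can be placed on an antichain of $\R^n$. An isometry therefore acts on projective spaces by collineations, and these produce the field automorphism.
\end{itemize}

Several ingredients have antecedents. Our characterization of the zero module is the one used for the one-point space in \cite{IT}, where simplices play the role of our cubes. Horofunctions were used to compute isometry groups by Walsh \cite{Walsh}. The device of expressing an elementary relation through a distinguished point of a metrically defined set, and then propagating rigidity along this relation, is used for measures on graphs in \cite{KT}. Erosion is the smoothing of \cite{CdSGO}, and its connection with subquotients and interleavings was developed by Bjerkevik \cite{Bjerkevik}. The construction in Proposition \ref{p:subquotient} starts from a flange presentation in the sense of Miller \cite{Miller}.

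\section{Technical preliminaries}

An \emph{isometry} is a distance preserving bijection between metric spaces. We give $\R^n$ the maximum norm $\|\cdot\|$ and the coordinatewise order, and we write $x\ll y$ if $x_i<y_i$ for all $i$. For $t\in\R$, the symbol $x+t$ stands for $x+(t,\dots,t)$. We put $Q(x,r)=\{y: x-r\leq y\ll x+r\}$.

A \emph{module} is a functor $M$ from the poset $\R^n$ to $k$-vector spaces. Its structure maps are denoted by $M_{x,y}:M(x)\to M(y)$. A \emph{grid} is a product $G=G_1\times\dots\times G_n$ of finite subsets of $\R$, each with at least two elements. The set $G_i$ cuts $\R$ into intervals, each containing its finite left endpoint but not its right one. Products of these intervals are the \emph{cells} of $G$. We say that $G$ is \emph{adapted} to $M$ if
\begin{itemize}
\item all spaces $M(x)$ are finite dimensional, and they vanish on unbounded cells;
\item $M_{x,y}$ is invertible whenever $x\leq y$ lie in the same cell.
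\end{itemize}
A module with an adapted grid will be called \emph{finite}. These are precisely the finitely presented modules of bounded support. Let $P(G)$ be the set of least elements of the bounded cells. Restriction to $P(G)$ is an equivalence between the modules to which $G$ is adapted and the representations of the poset $P(G)$; representations of finite posets are always assumed to be finite dimensional. Finitely many finite modules have a common adapted grid, so kernels, images and cokernels of morphisms between them are finite.

Let $M[t](x)=M(x+t)$. The modules $M$ and $N$ are \emph{$\eps$-interleaved} if there are morphisms $f:M\to N[\eps]$ and $g:N\to M[\eps]$ such that $g[\eps]\circ f$ and $f[\eps]\circ g$ are given by the structure maps. The \emph{interleaving distance} $d(M,N)$ is the infimum of such $\eps\geq0$. We use Lesnick's closure theorem \cite[Theorem 6.1]{Lesnick}: \emph{finitely presented modules at distance at most $\eps$ are $\eps$-interleaved.} In particular, $d$ is a metric on the set $\M=\M_n(k)$ of isomorphism classes of finite modules. We do not distinguish a module from its class, and we write $\Mc=\Mc_n(k)$ for the completion. Put $|Z|=d(Z,0)$. Interleaving by zero morphisms, and then using continuity, gives
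\begin{equation}\label{e:ultra}
d(A,B)\leq\max\{|A|,|B|\}\qquad(A,B\in\Mc).
\end{equation}

The \emph{erosion} $\Er_\eps M$ is the image of the \emph{transition morphism} $M[-\eps]\to M[\eps]$ formed by the structure maps. For $m\geq1$ the $m$-th \emph{landscape} is
\[
\lambda_m(x;M)=\sup\big(\{0\}\cup\{h>0:\rk M_{x-h,x+h}\geq m\}\big).
\]
The \emph{cube} $C(x,r)$ is the module which equals $k$ on $Q(x,r)$, with identity maps, and vanishes elsewhere. We write $C(x,r)^m$ for the direct sum of $m$ copies. The first $m$ landscapes of $C(x,r)^m$ are equal to $y\mapsto\max\{r-\|y-x\|,0\}$, and the others vanish.

Next we describe the evident isometries. Let $\Gamma_n$ be the group of maps $\psi(x)=\pm\pi(x)+v$, where $\pi$ permutes the coordinates and $v\in\R^n$. If the sign is $+$, put $\psi_\#M=M\circ\psi^{-1}$. If it is $-$, put
\[
(\psi_\#M)(x)=M\big(\psi^{-1}(x)-\delta\big)^*\qquad\mbox{for sufficiently small }\delta>0,
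\]
with the transposed structure maps. For a field isomorphism $\sigma:k\to k'$, let $\sigma_\#M$ be the extension of scalars along $\sigma$; thus $\sigma$ is applied to the matrix entries of all structure maps. These operations are invertible, and they take finite modules to finite modules and $\eps$-interleavings to $\eps$-interleavings. Hence they extend to isometries of the completions. They satisfy
\[
\lambda_m(\psi(x);\psi_\#\sigma_\#M)=\lambda_m(x;M),
\]
and $(\psi,\sigma)\mapsto\psi_\#\sigma_\#$ is a homomorphism $\Gamma_n\times\Aut(k)\to\Isom(\Mc_n(k))$. We call the maps $\psi_\#\sigma_\#$ \emph{standard isometries}.

The following elementary facts will be used throughout.

\begin{proposition}\label{p:basic}
Let $M$, $N$ and $X$ be finite modules.
\begin{itemize}
\item[(a)] $\lambda_m(x;M)$ is $1$-Lipschitz in $x$ and in $M$, and $|M|=\sup_x\lambda_1(x;M)$.
\item[(b)] $d(M,\Er_\eps M)\leq\eps$ and $\lambda_m(x;\Er_\eps M)=\max\{\lambda_m(x;M)-\eps,0\}$.
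\item[(c)] Let $g(y)=(g_1(y_1),\dots,g_n(y_n))$, where each $g_i$ is non-decreasing, right-continuous and satisfies $|g_i(t)-t|\leq\delta$. Then $M\circ g$ is finite and $d(M,M\circ g)\leq\delta$.
\item[(d)] If $G$ is adapted to $M$ and $N$, and $2d(M,N)$ is smaller than every gap in the sets $G_i$, then $M=N$.
\item[(e)] If $M$ is supported in $Q(0,D)$ and $\eps\geq D$, then $X$ and $M$ are $\eps$-interleaved if and only if the transition morphism $X[-\eps]\to X[\eps]$ factors through $M$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $h>\eps$. The map $M_{x-h,x+h}$ factors through $M_{y-h+\eps,y+h-\eps}$ if $\|x-y\|\leq\eps$, and through $N_{x-h+\eps,x+h-\eps}$ if $M$ and $N$ are $\eps$-interleaved. Moreover, $M$ is $\eps$-interleaved with $0$ exactly when all maps $M_{x-\eps,x+\eps}$ vanish.

(b) The morphisms $M[-\eps]\to\Er_\eps M\to M[\eps]$ give an $\eps$-interleaving, and $\rk(\Er_\eps M)_{x,y}=\rk M_{x-\eps,y+\eps}$.

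(c) The sets $\{t:g_i(t)\geq a\}$ are closed half-lines, so $M\circ g$ is finite. The structure maps $M(x)\to M(g(x+\delta))$ and $M(g(x))\to M(x+\delta)$ form a $\delta$-interleaving.

(d) Take an $\eps$-interleaving with $2\eps$ smaller than every gap. For $p\in P(G)$ the points $p$, $p+\eps$ and $p+2\eps$ lie in one cell. So the interleaving induces mutually inverse morphisms between the restrictions to $P(G)$.

(e) The supports of $M$ and $M[2\eps]$ are disjoint, so the condition on the composite $M\to M[2\eps]$ holds automatically.
\end{proof}

By (a), the landscapes extend continuously to $\Mc$, and (a) remains true there. By approximation, $\lambda_1(x;Z)\to0$ as $\|x\|\to\infty$ for every $Z\in\Mc$. We now give a series of metric characterizations, starting with the zero module.

\begin{proposition}\label{p:zero}
The zero module is the only $Z\in\Mc$ such that $d(A,B)\leq\max\{d(A,Z),d(B,Z)\}$ for all $A,B\in\Mc$.
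\end{proposition}
\begin{proof}
It has this property by \eqref{e:ultra}. Suppose that $\rho=|Z|>0$. Choose a finite $M$ with $d(M,Z)<\rho/4$ and a point $x$ with $\lambda_1(x;M)>3\rho/4$. Let $\delta=\rho/2$, let $g_i(t)$ be the point of $[t-\delta,t+\delta]$ nearest to $x_i$, and put $B=M\circ g$. Since $g(x\pm(h+\delta))=x\pm h$ for $h\geq0$, we have $|B|>5\rho/4$. On the other hand, $d(B,Z)<3\rho/4$ by Proposition \ref{p:basic}(c). So the inequality fails for $A=0$.
\end{proof}

For $X\in\Mc$ put $\beta_X(Z)=|X|-d(X,Z)$. A \emph{horofunction} is a pointwise limit on $\Mc$ of a sequence $\beta_{X_j}$ with $|X_j|\to\infty$. (Our sign is opposite to the customary one.) Horofunctions are $1$-Lipschitz, and the $X_j$ may be chosen finite. The set of horofunctions, ordered pointwise, is denoted by $\cH$.

\begin{proposition}\label{p:horo}
\leavevmode
\begin{itemize}
\item[(i)] Every $\lambda_m(x;\cdot)$ is a horofunction. More precisely,
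\[
\lambda_m(x;Z)=\lim_{R\to\infty}\big(R-d(C(x,R)^m,Z)\big)\qquad(Z\in\Mc).
\]
\item[(ii)] $\beta(M)\leq\beta(M\oplus N)$ for all $\beta\in\cH$ and all finite $M,N$.
\item[(iii)] The maximal elements of $\cH$ are the functions $\lambda_1(x;\cdot)$, $x\in\R^n$, and
\begin{equation}\label{e:norm}
\sup_{Z\in\Mc}|\lambda_1(x;Z)-\lambda_1(y;Z)|=\|x-y\|.
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
(i) All functions involved are $1$-Lipschitz, so we may take $Z=M$ finite. Let $R>|M|$ be so large that $M$ is supported both in $Q(0,R-|M|)$ and in $Q(x,2R-|M|)$, and put $X=C(x,R)^m$. Since $|X|=\lambda_m(x;X)=R$, we have $d(X,M)\geq R-\lambda_m(x;M)$. We show that equality holds. If $\lambda_m(x;M)=0$, this follows from \eqref{e:ultra}.

Otherwise let $0<h<\lambda_m(x;M)$ and $\eps=R-h$. Choose linear maps $v:k^m\to M(x-h)$ and $w:M(x+h)\to k^m$ with $wM_{x-h,x+h}v=\mathrm{id}$. The modules $X[-\eps]$ and $X[\eps]$ are equal to $k^m$ on the sets
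\[
\{y:x-h\leq y\ll x+2R-h\}\quad\mbox{and}\quad\{y:x-2R+h\leq y\ll x+h\},
\]
respectively, and vanish elsewhere. As $M$ is supported in $Q(x,2R-h)$, the maps $M_{x-h,y}v$ and $wM_{y,x+h}$ on these sets define morphisms $X[-\eps]\to M\to X[\eps]$. Their composite is the transition morphism. Proposition \ref{p:basic}(e) gives $d(X,M)\leq R-h$, as required.

(ii) Let $M$ and $N$ be supported in $Q(0,D)$, and let $X$ be finite with $|X|\geq D+|M|$. If $X$ and $M$ are $\eps$-interleaved, then $\eps\geq D$. The transition morphism of $X$ factors through $M$, hence through $M\oplus N$. By Proposition \ref{p:basic}(e), $d(X,M\oplus N)\leq d(X,M)$.

(iii) Let $\beta=\lim\beta_{X_j}$, and choose $x_j$ with $\lambda_1(x_j;X_j)>|X_j|-1/j$. Then $\beta_{X_j}(Z)\leq\lambda_1(x_j;Z)+1/j$ for all $Z$. After passing to a subsequence, either $x_j\to x$ and $\beta\leq\lambda_1(x;\cdot)$, or $\|x_j\|\to\infty$ and $\beta\leq0\leq\lambda_1(0;\cdot)$. So every horofunction is dominated by a first landscape. Evaluating at the cubes $C(x,R)$ shows that the first landscapes are pairwise incomparable. Together with Proposition \ref{p:basic}(a), it also proves \eqref{e:norm}.
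\end{proof}

The higher landscapes will be reached through powers of cubes. For $x\in\R^n$, $r>0$ and $m\geq1$ put
\begin{align*}
\cK_0(x,r)&=\{Z\in\Mc:\lambda_1(y;Z)=0\mbox{ whenever }\|y-x\|\geq r\},\\
\cK_m(x,r)&=\{Z\in\cK_0(x,r):\lambda_m(x;Z)=r\}.
\end{align*}

\begin{proposition}\label{p:cubes}
Write $\cK_m=\cK_m(x,r)$ and $C=C(x,r)$. For every $m\geq0$:
\begin{itemize}
\item[(i)] $C^m$ is the only $Z_0\in\cK_m$ such that $\beta(Z_0)\leq\beta(Z)$ for all $Z\in\cK_m$ and $\beta\in\cH$;
\item[(ii)] $\cK_{m+1}=\{Z\in\cK_m:d(Z,C^m)=r\}$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that every $Z\in\cK_m$ is a limit of modules $C^m\oplus N$ with $N$ finite and supported in $Q=Q(x,r)$. Let $0<\eta<r/2$, choose a finite $M$ with $d(M,Z)<\eta$, and put $E=\Er_\eta M$. For $y\notin Q$ we have $\lambda_1(y;M)<\eta$, so $E$ is supported in $Q$. Put $a=x-r+2\eta$ and $b=x+r-2\eta$. If $m\geq1$, then $\lambda_m(x;E)>r-2\eta$. Hence, in any case, there are linear maps $v:k^m\to E(a)$ and $w:E(b)\to k^m$ with $wE_{a,b}v=\mathrm{id}$.

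Let $g_i$ be the nearest point retraction onto $[a_i,b_i]$ on the interval $[x_i-r,x_i+r)$, and the identity elsewhere. Then $E\circ g$ is finite, it is supported in $Q$, and $d(E\circ g,Z)<4\eta$. The maps $E_{a,g(y)}v$ and $wE_{g(y),b}$, for $y\in Q$, define morphisms $C^m\to E\circ g\to C^m$ whose composite is the identity. So $E\circ g$ has the required form.

If $N$ is supported in $Q$, then $\lambda_{m+1}(y;C^m\oplus N)=\lambda_1(y;N)$. Since $\lambda_{m+1}(\cdot\,;C^m)=0$, we obtain
\[
d(C^m\oplus N,C^m)\leq|N|=\sup_y\lambda_{m+1}(y;C^m\oplus N)\leq d(C^m\oplus N,C^m).
\]
Using Proposition \ref{p:horo}(ii) as well, and passing to the limit, we get
\begin{equation}\label{e:cubes}
d(Z,C^m)=\sup_y\lambda_{m+1}(y;Z),\qquad\beta(C^m)\leq\beta(Z)\qquad(Z\in\cK_m,\ \beta\in\cH).
\end{equation}
Thus $C^m$ has the property in (i). If $Z_0$ has it too, then taking $Z=C^m$ and $\beta=\lambda_{m+1}(y;\cdot)$ shows that $\lambda_{m+1}(\cdot\,;Z_0)=0$. So $Z_0=C^m$ by \eqref{e:cubes}.

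For $Z\in\cK_0$, the Lipschitz property bounds every landscape of $Z$ at $y$ by $\max\{r-\|y-x\|,0\}$. Therefore $\cK_{m+1}\subseteq\cK_m$, and the supremum in \eqref{e:cubes} equals $r$ exactly when $\lambda_{m+1}(x;Z)=r$. This proves (ii).
\end{proof}

The landscapes also locate the finite modules inside the completion.

\begin{proposition}\label{p:finite}
Let $\nu$ be a non-negative integer valued function on the cells of a grid $G$ which vanishes on the unbounded cells. For $Z\in\Mc$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is a finite module, $G$ is adapted to it, and its dimension on each cell $c$ is $\nu(c)$;
\item[(ii)] for every interior point $y$ of every cell $c$ we have $\lambda_m(y;Z)\geq\mathrm{dist}(y,\partial c)$ if $m\leq\nu(c)$, and $\lambda_m(y;Z)=0$ if $m>\nu(c)$.
\end{itemize}
\end{proposition}
\begin{proof}
It is clear that (i) implies (ii). Assume (ii). Let $\eta>0$ be small compared with the gaps of $G$, choose a finite $M$ with $d(M,Z)<\eta$, and put $E=\Er_\eta M$. Call $y\in c$ \emph{deep} if $\mathrm{dist}(y,\partial c)>3\eta$. At a deep point,
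\[
\rk M_{y-h,y+h}=\nu(c)\qquad(\eta\leq h\leq2\eta),
\]
and in particular $\dim E(y)=\nu(c)$. If $y\leq y'\leq y+\eta$ are deep points of $c$, then
\[
\rk E_{y,y'}=\rk M_{y-\eta,y'+\eta}\geq\rk M_{y-2\eta,y+2\eta}=\nu(c),
\]
so $E_{y,y'}$ is invertible. Subdividing a segment shows that the same holds for all deep points $y\leq y'$ of $c$.

For $t\in\R$, consider those points of the interval of $G_i$ containing $t$ which are at distance at least $4\eta$ from its endpoints, and let $g_i(t)$ be the one nearest to $t$. Then $E\circ g$ satisfies (i) and $d(E\circ g,Z)<6\eta$. By Proposition \ref{p:basic}(d), these modules coincide for all sufficiently small $\eta$. Hence they are equal to $Z$.
\end{proof}

We turn to the relation which will carry the algebraic information. For finite modules we write $M\preceq N$, and call $M$ a \emph{subquotient} of $N$, if $M\cong A/B$ for some finite submodules $B\subseteq A\subseteq N$. Two observations are immediate.
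\begin{itemize}
\item[(S1)] The image of a composite $F\to N\to F'$ of morphisms of finite modules is a subquotient of $N$.
\item[(S2)] If $M\preceq N$, then $\dim M(y)\leq\dim N(y)$ for all $y$. If equality holds on a set $S$, then $A=N$ and $B=0$ on $S$, so the restrictions $M|_S$ and $N|_S$ are isomorphic.
\end{itemize}

\begin{proposition}\label{p:subquotient}
\leavevmode
\begin{itemize}
\item[(i)] Let $X$ be finite. Among the finite modules at distance at most $\eps$ from $X$, the erosion $\Er_\eps X$ is the unique one with pointwise least dimension function.
\item[(ii)] Finite modules satisfy $M\preceq N$ if and only if there are $\eps>0$ and a finite $X$ with $\Er_\eps X=M$ and $d(X,N)\leq\eps$. In this case such an $X$ exists for every sufficiently large $\eps$.
\end{itemize}
\end{proposition}
\begin{proof}
If $d(X,N)\leq\eps$, then the transition morphism $X[-\eps]\to X[\eps]$ factors through $N$ by the closure theorem. So $\Er_\eps X\preceq N$ by (S1). This gives the sufficiency in (ii). Together with (S2) and Proposition \ref{p:basic}(b), it also gives (i).

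Now let $M=A/B$ with $B\subseteq A\subseteq N$. Choose a grid $G$ adapted to $A$, $B$ and $N$ whose bounded cells fill a box $\Omega=Q(0,D)$. Put $P=P(G)$, and for $y\in\Omega$ let $\bar y\in P$ be the least element of the cell of $y$. Set
\[
V_1=\bigoplus_{p\in P}A(p),\qquad V_2=\bigoplus_{q\in P}(N/B)(q),\qquad V=V_1\oplus V_2.
\]
Let $\alpha:V_1\to V_2$ be the linear map whose block $A(p)\to(N/B)(q)$ is the natural map if $p\leq q$, and zero otherwise. For $y\in\Omega$ define the subspaces
\[
L_y=\Big\{(u,\alpha u):u\in\bigoplus_{p\leq\bar y}A(p)\Big\},\qquad K_y=\{(u,w):w_q=0\mbox{ for all }q\geq\bar y\}
\]
of $V$. We have $L_y\cong\bigoplus_{p\leq\bar y}A(p)$ and $V/K_y\cong\bigoplus_{q\geq\bar y}(N/B)(q)$. Identifying $N(y)$ with $N(\bar y)$, we get maps
\begin{equation}\label{e:flange}
L_y\longrightarrow N(y)\longrightarrow V/K_y,
\end{equation}
natural in $y\in\Omega$. The first has image $A(y)$ and the second has kernel $B(y)$. By the choice of $\alpha$, their composite is induced by the inclusion $L_y\subseteq V$.

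Outside $\Omega$ put $L_y=V$ if $y\geq(-D,\dots,-D)$, and $L_y=0$ otherwise. Likewise, outside $\Omega$ put $K_y=0$ if $y\ll(D,\dots,D)$, and $K_y=V$ otherwise. Both families are increasing on $\R^n$ and constant on the cells of $G$. For $\eps\geq D$ the formula
\[
X(y)=(L_{y+\eps}+K_{y-\eps})/K_{y-\eps}
\]
therefore defines a finite module, supported in $Q(0,D+\eps)$.

For $y\in\Omega$ we have $K_{y-2\eps}=0$ and $L_{y+2\eps}=V$, so $X[-\eps](y)=L_y$ and $X[\eps](y)=V/K_y$. Moreover, $X[-\eps](y)=0$ unless $y\geq(-D,\dots,-D)$, and $X[\eps](y)=0$ unless $y\ll(D,\dots,D)$. Hence the maps \eqref{e:flange}, extended by zero, are morphisms $X[-\eps]\to N\to X[\eps]$, and their composite is the transition morphism. Its image is isomorphic to $A/B$, so $\Er_\eps X=M$. Finally, $d(X,N)\leq\eps$ by Proposition \ref{p:basic}(e).
\end{proof}

Our last preliminary result uses the familiar intermediate extension of a representation.

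\begin{proposition}\label{p:restriction}
Let $S\subset\R^n$ be finite. Every representation of the poset $S$ is the restriction of a finite module. Two finite modules $M,N$ satisfy $M|_S\cong N|_S$ if and only if they have a common subquotient $E$ with $\dim E(s)=\dim M(s)=\dim N(s)$ for all $s\in S$.
\end{proposition}
\begin{proof}
Choose a grid $G$ with $S\subseteq P(G)$. For a representation $W$ of $S$ and $p\in P(G)$, let $\widehat W(p)$ be the image of the map
\begin{equation}\label{e:middle}
\bigoplus_{s\in S,\ s\leq p}W(s)\longrightarrow\bigoplus_{t\in S,\ t\geq p}W(t)
\end{equation}
with blocks $W_{s,t}$. The inclusions on the left and the projections on the right make $\widehat W$ a representation of $P(G)$, and thus a finite module. For $p\in S$, the map \eqref{e:middle} is a surjection onto $W(p)$ followed by an injection. Hence $\widehat W|_S\cong W$.

Suppose that $W\cong M|_S\cong N|_S$, and take $G$ adapted to $M$ and $N$. Then \eqref{e:middle} factors through $M(p)$, and also through $N(p)$, naturally in $p$. By (S1), $E=\widehat W$ is a common subquotient with the required dimensions. The converse follows from (S2).
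\end{proof}

\section{The main result}

For $n=1$ a finite module is determined by its barcode, and $d$ is the bottleneck distance \cite{Lesnick}. We use barcodes to identify the spaces $\Mc_1(k)$ for different fields.

\begin{theorem}\label{t:main}
Let $k,k'$ be fields, let $n,n'\geq1$, and let $\Phi:\Mc_n(k)\to\Mc_{n'}(k')$ be an isometry. Then $n=n'$, and $\Phi$ maps $\M_n(k)$ onto $\M_n(k')$. If $n=1$, then $\Phi=\psi_\#$ for a unique $\psi\in\Gamma_1$. If $n\geq2$, then $\Phi=\psi_\#\sigma_\#$ for a unique $\psi\in\Gamma_n$ and a unique field isomorphism $\sigma:k\to k'$.
\end{theorem}

\begin{proof}
\underline{Step 1.} We show that $\Phi$ preserves the landscapes, up to a map of the parameter space. By Proposition \ref{p:zero} we have $\Phi(0)=0$. So $\beta\mapsto\beta\circ\Phi^{-1}$ is an order isomorphism between the two sets of horofunctions. By Proposition \ref{p:horo}(iii), there is a bijection $\psi:\R^n\to\R^{n'}$ such that $\lambda_1(\psi(x);\Phi Z)=\lambda_1(x;Z)$, and $\psi$ is an isometry by \eqref{e:norm}. The Mazur--Ulam theorem says that an isometry between real normed spaces is affine. Thus $n=n'$, and the linear part of $\psi$, which preserves the maximum norm, is a signed permutation.

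It follows that $\Phi$ maps $\cK_0(x,r)$ onto $\cK_0(\psi(x),r)$. Suppose that it maps $\cK_m(x,r)$ onto $\cK_m(\psi(x),r)$. Then
\[
\Phi\big(C(x,r)^m\big)=C(\psi(x),r)^m
\]
by Proposition \ref{p:cubes}(i), and $\Phi$ maps $\cK_{m+1}(x,r)$ onto $\cK_{m+1}(\psi(x),r)$ by Proposition \ref{p:cubes}(ii). So the displayed formula holds for all $m$, and Proposition \ref{p:horo}(i) gives
\begin{equation}\label{e:landscapes}
\lambda_m(\psi(x);\Phi Z)=\lambda_m(x;Z)\qquad(m\geq1,\ x\in\R^n,\ Z\in\Mc).
\end{equation}
The map $\psi$ takes the open cells of a grid $G$ to the open cells of the grid $\psi(G)$. By Proposition \ref{p:finite}, if $G$ is adapted to $M$, then $\Phi M$ is finite, $\psi(G)$ is adapted to it, and the dimensions on corresponding cells agree. The same applies to $\Phi^{-1}$, so $\Phi$ maps $\M_n(k)$ onto $\M_n(k')$.\\

\noindent\underline{Step 2.} We show that $\psi\in\Gamma_n$. After composing $\Phi$ with a standard isometry, we may assume that $\psi(y)=(y_1,s_2y_2,\dots,s_ny_n)$ with $s_i=\pm1$. We must exclude the sign $-1$. Suppose, to fix the notation, that $s_2=-1$.

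The grid $\{-1,0,1\}^2\times\{-1,1\}^{n-2}$ is invariant under $\psi$. Label its four bounded cells $c_{\pm\pm}$ by the signs of the first two coordinates. Let $M$ be $k$ on $c_{--}\cup c_{+-}\cup c_{-+}$, with identity maps, and zero elsewhere. By Step 1, $\Phi M$ is one dimensional on $c_{--}$, $c_{-+}$ and $c_{++}$, and it vanishes on $c_{+-}$. By \eqref{e:landscapes}, its first landscape is positive at $(-\frac12,0,0,\dots,0)$ and at $(0,\frac12,0,\dots,0)$. So its structure maps from $c_{--}$ to $c_{-+}$ and from $c_{-+}$ to $c_{++}$ are both invertible. But their composite factors through $c_{+-}$, a contradiction.

From now on we may therefore assume that $\psi$ is the identity. Then $M$ and $\Phi M$ have the same landscapes, the same adapted grids and the same dimension function, for every finite $M$.

If $n=1$, then $\rk M_{x-h,x+h}$ is the number of indices $m$ with $\lambda_m(x;M)>h$, whenever $h>0$ and $x\pm h$ avoid an adapted grid. These ranks determine the barcode. So $\Phi$ is the identity on $\M_1$, and hence on $\Mc_1$. In Steps 3--5 we assume that $n\geq2$, and all modules are finite.\\

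\noindent\underline{Step 3.} We collect the algebraic data which $\Phi$ preserves. Since it preserves distances and dimension functions, Proposition \ref{p:subquotient}(i) gives
\begin{equation}\label{e:erosion}
\Phi(\Er_\eps X)=\Er_\eps(\Phi X).
\end{equation}
By Proposition \ref{p:subquotient}(ii), $\Phi$ preserves $\preceq$ in both directions. By Proposition \ref{p:restriction}, for every finite $S\subset\R^n$ we have
\begin{equation}\label{e:local}
M|_S\cong N|_S\quad\Longleftrightarrow\quad(\Phi M)|_S\cong(\Phi N)|_S.
\end{equation}

We claim that for any points $y_1,\dots,y_l\ll t$, the number
\[
\rho(M)=\dim\sum_{i=1}^l\im M_{y_i,t}
\]
satisfies $\rho(\Phi M)=\rho(M)$. Put $S=\{y_1,\dots,y_l,t\}$ and choose $w$ with $y_i\ll w\ll t$ for all $i$. Extend $M|_S$ to $S\cup\{w\}$ by placing the subspace $\sum_i\im M_{y_i,t}$ of $M(t)$ at $w$. By Proposition \ref{p:restriction}, this extension is the restriction of a finite module $N$. Now \eqref{e:local} gives
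\[
\rho(\Phi M)=\rho(\Phi N)\leq\dim(\Phi N)(w)=\dim N(w)=\rho(M).
\]
The same argument for $\Phi^{-1}$ proves the claim.

For $y\ll0\ll z$ consider the subspaces
\[
I_y(M)=\im M_{y,0}\qquad\mbox{and}\qquad J_z(M)=\ker M_{0,z}
\]
of $M(0)$. By the claim, $\Phi$ preserves the dimensions of the spaces $J_z$ and of all finite sums of the spaces $I_y$. It also preserves the vanishing of $M_{y,z}$, which means $I_y\subseteq J_z$. Consequently, each of the relations
\begin{equation}\label{e:relations}
I_y\subseteq I_{y'},\qquad I_y=I_{y'},\qquad I_y=J_z
\end{equation}
holds for $M$ if and only if it holds for $\Phi M$.\\

\noindent\underline{Step 4.} For every $m\geq3$ we construct a field isomorphism $\sigma_m:k\to k'$. The points
\[
p_j=(-j,-1/j,-1,\dots,-1)\qquad(j=1,2,\dots)
\]
are pairwise incomparable and satisfy $p_j\ll0$. Let $\mathbf U=(U_1,\dots,U_l)$ be a tuple of subspaces of $k^m$, and let $q_1,\dots,q_l$ be distinct points among the $p_j$. We say that $M$ \emph{realizes} $\mathbf U$ at these points if its restriction to $\{q_1,\dots,q_l,0\}$ is isomorphic to the diagram of inclusions $U_i\subseteq k^m$. Such modules exist by Proposition \ref{p:restriction}.

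If $M$ realizes $\mathbf U$, then the maps $(\Phi M)_{q_i,0}$ are injective by Step 3. So $\Phi M$ realizes a tuple of subspaces of $(k')^m$ at the same points. By \eqref{e:local}, the $\mathrm{GL}_m(k')$-orbit of this tuple does not depend on $M$. It does not depend on the points either. Indeed, given two disjoint choices of points, take a module realizing $(\mathbf U,\mathbf U)$ on their union and use the second relation in \eqref{e:relations}. Two arbitrary choices can be compared with a third one disjoint from both.

We have obtained a map $\Theta$ from $\mathrm{GL}_m(k)$-orbits of tuples to $\mathrm{GL}_m(k')$-orbits of tuples. It commutes with taking subtuples. It preserves inclusions between entries, in both directions, and dimensions of sums of entries. It is bijective, because the same construction for $\Phi^{-1}$ gives its inverse.

Let $\mathbf F=(\langle e_1\rangle,\dots,\langle e_m\rangle,\langle e_1+\dots+e_m\rangle)$ be the standard projective frame of $k^m$, and let $\mathbf F'$ be that of $(k')^m$. A tuple in $\Theta(\mathbf F)$ consists of $m+1$ lines, any $m$ of which span the space. So $\Theta(\mathbf F)$ is the orbit of $\mathbf F'$. The stabilizer of $\mathbf F'$ consists of the scalars. Hence for each subspace $U\subseteq k^m$ there is a unique subspace $\theta U\subseteq(k')^m$ with $(\mathbf F',\theta U)\in\Theta(\mathbf F,U)$. Taking subtuples, we see that
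\[
(\mathbf F',\theta U_1,\dots,\theta U_l)\in\Theta(\mathbf F,U_1,\dots,U_l).
\]
Thus $\theta$ is an isomorphism between the lattices of subspaces, and it takes $\mathbf F$ to $\mathbf F'$.

By the fundamental theorem of projective geometry \cite[Theorem 2.26]{Artin}, in dimension $m\geq3$ every such lattice isomorphism is induced by a semilinear bijection. As the frames correspond, $\theta$ is induced by applying a field isomorphism $\sigma_m:k\to k'$ to the coordinates. In conclusion,
\begin{equation}\label{e:realize}
\mbox{if $M$ realizes $\mathbf U$, then $\Phi M$ realizes $\sigma_m(\mathbf U)$ at the same points.}
\end{equation}

\noindent\underline{Step 5.} We pass from configurations to arbitrary modules. Fix $M$, an adapted grid $G$, and put $P=P(G)$. By Proposition \ref{p:subquotient}(ii), applied to $M\preceq M$, there are $\eps>\max_{p\in P}\|p\|$ and a finite $X$ with $\Er_\eps X=M$. Since $\Er_\eps C(0,\eps)=0$, we may add copies of $C(0,\eps)$ to $X$. In this way $m=\dim X(0)$ can be made equal to any sufficiently large integer. We prove that
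\begin{equation}\label{e:largem}
\Phi M=(\sigma_m)_\#M\qquad\mbox{for all sufficiently large }m.
\end{equation}

Put $S_-=P-\eps$, $S_+=P+\eps$ and $S=S_-\cup\{0\}\cup S_+$. Note that $y\ll0\ll z$ for $y\in S_-$ and $z\in S_+$. For large $j$ the point $p_j$ is incomparable with every point of $S_-$, because its first coordinate is smaller and its second coordinate is larger. Choose distinct such points $q_s$, one for each $s\in S_-\cup S_+$. Extend $X|_S$ by placing $I_y(X)$ at $q_y$ for $y\in S_-$ and $J_z(X)$ at $q_z$ for $z\in S_+$, with the inclusions into $X(0)$. This extension is the restriction of a finite module $X'$.

By \eqref{e:realize}, there is a $\sigma_m$-semilinear bijection $X'(0)\to(\Phi X')(0)$ which takes $I_{q_s}(X')$ to $I_{q_s}(\Phi X')$ for every $s$. The equalities $I_{q_y}=I_y$ and $I_{q_z}=J_z$ hold for $X'$, so by \eqref{e:relations} they hold for $\Phi X'$. Furthermore, $X'|_S\cong X|_S$, and hence $(\Phi X')|_S\cong(\Phi X)|_S$ by \eqref{e:local}. We obtain a $\sigma_m$-semilinear bijection $T:X(0)\to(\Phi X)(0)$ such that
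\[
T\big(I_{p-\eps}(X)\big)=I_{p-\eps}(\Phi X),\qquad T\big(J_{p+\eps}(X)\big)=J_{p+\eps}(\Phi X)\qquad(p\in P).
\]

For any module $Y$ and any $p\in P$, the map $Y_{p-\eps,p+\eps}$ factors through $Y(0)$. Therefore
\[
(\Er_\eps Y)(p)\cong I_{p-\eps}(Y)\big/\big(I_{p-\eps}(Y)\cap J_{p+\eps}(Y)\big),
\]
and the structure maps between points of $P$ are induced by inclusions. Apply this to $Y=X$ and to $Y=\Phi X$, whose erosions are $M$ and $\Phi M$ by \eqref{e:erosion}. Then $T$ induces an isomorphism $((\sigma_m)_\#M)|_P\cong(\Phi M)|_P$. Since $G$ is adapted to both modules, \eqref{e:largem} follows.

It remains to remove the dependence on $m$. Put $\sigma=\sigma_3$. For $a\in k$, let $M_a$ realize the tuple $(\mathbf F,\langle e_1+ae_2\rangle)$ in $k^3$. By \eqref{e:realize}, $\Phi M_a$ realizes $(\mathbf F',\langle e_1+\sigma(a)e_2\rangle)$. By \eqref{e:largem}, it also realizes $(\mathbf F',\langle e_1+\sigma_m(a)e_2\rangle)$ for all large $m$. Hence $\sigma_m(a)=\sigma(a)$ for all large $m$. A finite module $M$ is described by finitely many matrices, so $(\sigma_m)_\#M=\sigma_\#M$ for all large $m$. Thus $\Phi=\sigma_\#$ on $\M_n(k)$, and by continuity on $\Mc_n(k)$.

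As for uniqueness, $\psi$ is determined by the images of the cubes, for every $n\geq1$. For $n\geq2$, $\sigma$ is then determined by the images of the modules $M_a$.
\end{proof}

\section{Isometry groups and the coefficient field}

An isometry between two metric spaces extends to their completions. Theorem \ref{t:main} therefore applies to $\M_n(k)$ as well, and has the following immediate consequence.

\begin{corollary}\label{c:group}
For $n\geq2$ we have
\[
\Isom(\M_n(k))\cong\Isom(\Mc_n(k))\cong\big(\R^n\rtimes(S_n\times\mathbb Z/2\mathbb Z)\big)\times\Aut(k),
\]
and $\M_n(k)$ is isometric to $\M_{n'}(k')$ if and only if $n=n'$ and $k\cong k'$. For $n=1$, the isometries of the bottleneck space of finite persistence diagrams, and of its completion, are the maps induced by $(s,t)\mapsto(s+v,t+v)$ and $(s,t)\mapsto(v-t,v-s)$, where $v\in\R$.
\end{corollary}

Over a prime field or over $\R$, the isometry group is thus just $\Gamma_n$. At the other extreme, Fried and Koll\'ar \cite{FK} proved that every group is the automorphism group of a field. So for every group $H$ and every $n\geq2$ there is a field $k$ with $\Isom(\M_n(k))\cong\Gamma_n\times H$. Note also that standard isometries preserve direct sums. Hence every isometry preserves the indecomposability of finite modules, although for $n\geq2$ this property is unstable under arbitrarily small perturbations.

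The result is insensitive to the choice of tameness condition. Recall that $M$ is \emph{q-tame} if $M_{x,y}$ has finite rank whenever $x\ll y$.

\begin{corollary}\label{c:tame}
Let $\mathcal X$ be a class of q-tame modules of bounded support which contains the finite modules, and identify modules at distance zero. Then $\mathcal X$ is a subspace of $\Mc_n(k)$, and every isometry of $\mathcal X$ is the restriction of a standard isometry.
\end{corollary}
\begin{proof}
Let $M\in\mathcal X$, $\eta>0$ and $g_i(t)=\eta\lfloor t/\eta\rfloor$. The module $\Er_\eta M$ is pointwise finite dimensional and has bounded support, so $(\Er_\eta M)\circ g$ is finite. The interleavings in the proof of Proposition \ref{p:basic}(b) and (c) exist for arbitrary modules, and they show that this module is within $2\eta$ of $M$. Thus $\M_n(k)$ is dense in $\mathcal X$. The completion of $\mathcal X$ is therefore $\Mc_n(k)$, and Theorem \ref{t:main} applies.
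\end{proof}

Our theorem does not cover modules with features that never die. If these are admitted, then $d$ takes infinite values. The space then splits into components of modules at finite distance from each other, and an isometry can act on each component separately. For $n=1$ even a single component can have non-standard isometries, since the finite and the infinite bars can be translated independently. For $n\geq2$ there is no such evident splitting. Our proof starts from the zero module and uses bounded supports, so it leaves the following question open.

\begin{problem}
Let $n\geq2$, and consider a component of the space of all finitely presented $n$-parameter modules. Is each of its isometries composed of a translation, a permutation of the parameters and a field automorphism?
\end{problem}

\end{document}
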